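# Beating ln Δ and 2 in the Distributed Stochastic Model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the distributed stochastic model of Censor-Hillel, Dudeja and Giakkoupis, the network is a random subgraph of a known graph. They showed that ratios comparable to the classical ones can be reached very quickly. We show that the model also permits ratios that worst-case local algorithms cannot reach.

For minimum dominating set we obtain ratio ln ln Δ + O(1) in Õ(√log Δ) rounds, where Δ is the maximum expected degree. The best previous ratio was O(log Δ). For minimum vertex cover we obtain ratio 1.9 with no communication. The best previous ratios were 3 without communication and 2+ε with it.

We also prove lower bounds that separate the three problems studied in this model. In a constant number of rounds, matching has an approximation scheme, vertex cover has a constant ratio but no scheme, and dominating set has no constant ratio.

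## 1. Introduction

### The model

We use the model of [CDG26]. All vertices know an n-vertex graph G=(V,E) and probabilities (p_e). The graph G\* contains each edge e independently with probability p_e. Each vertex learns its own edges in G\*, and the vertices then communicate in synchronous rounds over G\*.

The output must be feasible on every realization. The *ratio* is the expected output size divided by the expected optimum of G\*. Write

$$\Delta=\max_v \mathbb E\deg_{G^*}(v).$$

Only rounds are counted. Unless stated otherwise, computation and message sizes are unrestricted. Random choices are made during preprocessing. By averaging they can be fixed, so in lower bounds we may assume the algorithm is deterministic.

### Previous results

The paper [CDG26] gives:

- ratio O(log Δ) for dominating set in one round;
- ratio 2+ε for vertex cover in poly(1/ε) rounds;
- ratio 3.44 for vertex cover in zero rounds, improved there to 3 using a construction of van den Brand et al. [B+26];
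- ratio 0.68−ε for matching in poly(1/ε) rounds, when all p_e are equal.

Behnezhad's recent sparsifier [Beh26] improves the last ratio to 1−ε, again for equal probabilities. I know of no later improvement for the two covering problems, and no previous lower bound in this model.

For worst-case graphs of maximum degree Δ there are two barriers.

1. Polylogarithmic ratios for these problems require Ω(log Δ/log log Δ) rounds [KMW16].
2. Ratio (1−ε) ln Δ for dominating set requires Ω(log n) rounds, even for large constant Δ [FHY26].

### New results

Our main theorem passes both barriers at once.

**Theorem 1.** Minimum dominating set has an algorithm with ratio ln ln Δ + O(1) that takes O(√(log Δ)·(log log Δ)^{5/2}) rounds.

**Theorem 2.** Minimum vertex cover has a zero-round algorithm with ratio 1.9. Ratio 2 is achievable in zero rounds with randomized linear-time preprocessing.

**Theorem 3.** The optimal zero-round ratio for dominating set is Θ(log Δ/log log Δ). Ratio (1+o(1)) ln Δ is achievable in zero rounds with polynomial-time preprocessing.

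The two efficient ratios are optimal under standard assumptions, even for centralized algorithms and even when all p_e=1. For dominating set this holds to leading order unless P=NP [CC08]. For vertex cover it holds under the Unique Games Conjecture and NP ⊄ BPP [KR08]. Thus communication does not improve the leading ratios of efficient algorithms, and the better ratios above necessarily use unrestricted computation.

**Theorem 4.**

(a) Every r-round dominating set algorithm has ratio Ω((log log Δ)^{1/(r+2)}) on instances with arbitrarily large Δ. A constant ratio requires Ω(log log log Δ) rounds.

(b) There is an absolute c>0 such that no vertex cover algorithm has ratio 1+c in a number of rounds depending only on Δ.

The next theorem completes the classification. Its proof adapts Behnezhad's argument to unequal probabilities, and the key lemma is his.

**Theorem 5.** For arbitrary (p_e), maximum matching has an algorithm with ratio 1−ε that takes poly(1/ε) rounds.

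The dominating set bounds are tight only for zero rounds. I do not know whether a constant ratio is possible in a number of rounds depending only on Δ.

### Ideas and credit

Solving a sampled instance in advance and repairing the solution afterwards is a standard idea in stochastic optimization [GPRS04, G+13, GKL23]. Lemma 6 is an entropy form of the counting argument of Grandoni et al. [G+13]. It leaves only O(log Δ) undominated vertices per vertex of the optimum.

The main work is to cover these vertices locally. We show that the solution of a regularized covering program has small total response to distant changes. The proof is a discrete energy estimate of Caccioppoli type. An entropy inequality then lets each vertex replace its coordinate of the global solution by the conditional expectation given its own view.

For vertex cover we use the classical branching rule "take v or take all its neighbours" inside an exponential moment.

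## 2. Dominating set without communication

Let N[u] be the closed neighbourhood of u in G\*. Let S\* be a minimum dominating set of G\*, chosen by a fixed rule. Put

$$k=\mathbb E|S^*|\ge1,\qquad L=16+\ln(1+\Delta).$$

For a fixed B⊆V, let m(B) be the expected number of vertices not dominated by B in G\*. Taking B together with all undominated vertices is a zero-round algorithm of expected cost |B|+m(B).

**Lemma 6.** We have en/k ≤ e^L. If B_t is the union of t independent copies of S\*, then

$$\mathbb E\,m(B_1)\le2kL,\qquad \mathbb E\,m(B_t)\le \frac{4kL}{\ln t}\quad(t\ge2).$$

*Proof.* Assume Δ>0, as the other case is trivial. Each degree has mean and variance at most Δ. The inequality (x−a)₊ ≤ x²/(4a) therefore gives E(deg v−2Δ)₊ ≤ 1/4. Since

$$n\le(2\Delta+1)|S^*|+\sum_v(\deg v-2\Delta)_+,$$

we get k ≥ 3n/(8Δ+4), which proves the first claim.

By subadditivity and concavity of entropy, measured in nats,

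$$H(S^*)\le k\ln(en/k)\le kL.$$

Let S′ be a copy of S\* independent of G\*, and let π_u = Pr[S′∩N[u]≠∅ | G\*]. Given N[u], the law of S\* is supported on sets meeting N[u]. These sets have prior probability π_u. Hence I(S\*;N[u]) ≥ E ln(1/π_u).

The edges are independent, and each appears in two neighbourhoods. Shearer's inequality therefore gives

$$\sum_u\mathbb E\ln(1/\pi_u)\le\sum_u I(S^*;N[u])\le2I(S^*;G^*)\le2kL.$$

Now E m(B_t) = Σ_u E(1−π_u)^t. For t=1, use 1−π ≤ ln(1/π). For t≥2, use

$$(1-\pi)^t\le \frac{2\ln(1/\pi)}{\ln t}.$$

This is clear if π ≤ t^{−1/2}. Otherwise the left side is at most ln(1/π)·e^{−(t−1)/√t} ≤ ln(1/π)/t. ∎

**Upper bounds in Theorem 3.** Take t=⌈√L⌉. Some value of B_t has cost at most tk+4kL/ln t = O(kL/ln L).

For polynomial time, start from the empty set and repeatedly add the vertex that decreases m the most. Use the prefix B minimizing |B|+m(B). The function n−m is monotone, submodular and efficiently computable. So, for every j, each step multiplies (m(B)−E m(B_j))₊ by at most 1−1/(jk).

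Taking j=1, we have m ≤ 3kL after ⌈kL⌉ steps. Taking j=t, we have m ≤ k+4kL/ln t after ⌈tk ln(3L)⌉ further steps. The total cost is (1+o(1))kL. ∎

## 3. Proof of Theorem 1

### 3.1 The residual instance

In preprocessing, choose B minimizing |B|+m(B)/L. By Lemma 6,

$$|B|\le3k,\qquad m(B)\le3kL.$$

Let W=V∖B, and let R⊆W be the random set of vertices not dominated by B.

The residual instance is described by a vector ω of independent bits. There is one bit for each edge inside W, and one bit 1[u∈R] for each u∈W. The latter depends only on the edges from u to B. The *support* of a bit is the pair of endpoints of the edge, or the vertex u, respectively. Initially each vertex knows the bits whose support contains it.

For u,v∈W, define

$$A_{uv}=\mathbf 1[u\in R\text{ and }v\in N[u]],\qquad s_v=\sum_uA_{uv}.$$

Each s_v is a sum of independent Bernoulli variables. By the choice of B,

$$\mathbb Es_v=m(B)-m(B\cup\{v\})\le L.$$

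It follows that any random variables w_v with 0 ≤ w_v ≤ s_v satisfy

$$\mathbb E\sum_v w_vs_v\le4L\,\mathbb E\sum_vw_v+k. \tag{1}$$

Indeed, ws ≤ 4Lw+s(s−4L)₊ ≤ 4Lw+(4L+2)e^{s−4L}. Also E e^{s_v} ≤ e^{2L}, and n(4L+2)e^{−2L} ≤ k.

### 3.2 A regularized covering program

Set

$$\lambda=\ln L,\qquad \beta=L\lambda,\qquad \gamma=\lambda^2,\qquad \varphi(z)=(1+z/\gamma)^{-\gamma}.$$

Then φ(z) ≥ e^{−z} and φ(λ) ≤ e^{1/2−λ} ≤ 2/L.

For a nonnegative vector x indexed by W, write Z=Ax. Let x=x(ω) be the unique minimizer of the strictly convex function

$$F(x)=\frac{\beta}{\beta+1}\sum_{v\in W}x_v^{1+1/\beta}+\sum_{u\in R}\varphi(Z_u).$$

The optimality conditions are

$$x_v=Y_v^{\beta},\qquad\text{where}\qquad Y=A^{\mathsf T}y,\quad y_u=(1+Z_u/\gamma)^{-\gamma-1}\in(0,1]. \tag{2}$$

Here y_u is defined for all u∈W. Rows with u∉R are zero and do not affect Y.

We have x_v ≤ s_v. This is clear if s_v=0, since then x_v=0, and it is clear if x_v ≤ 1 ≤ s_v. If x_v>1, note that Z_u ≥ x_v whenever A_{uv}=1, so 1 < Y_v ≤ s_v/(1+x_v).

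**Lemma 7.** E[Σ_v x_v + Σ_{u∈R} φ(Z_u)] ≤ (λ+O(1))k.

*Proof.* The set S\*∩W dominates R. Compare x with λ times the indicator of this set. Since λ^{1+1/β} ≤ λ+1,

$$\mathbb EF(x)\le(\lambda+1)k+2m(B)/L\le(\lambda+7)k.$$

By considering whether x_v ≥ e^{−L}, we see that x_v ≤ e^{1/λ}x_v^{1+1/β}+e^{−L}. So the expectation in the lemma is at most (1+1/β)e^{1/λ}(λ+7)k+k. ∎

### 3.3 The response to one bit decays with distance

Fix ω and a bit i with ω_i=1. Let ω′ be obtained by setting this bit to zero. Primes denote quantities computed from ω′, and ∂f means f−f′. Define

$$a_v=\partial x_v\,\partial Y_v,\qquad b_u=-\partial y_u\,\partial Z_u.$$

Both are nonnegative by (2). Let d(w) be the distance from w to the support of i in the graph on W described by ω. It may be infinite. Put

$$\mathcal E_j^i=\sum_{w:\,d(w)\ge j}(a_w+b_w),\qquad K=\sqrt{\beta(\gamma+1)}.$$

**Lemma 8.** For every integer t≥0,

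$$\mathcal E^i_{2t+1}\le(1+1/K)^{-t}\sum_{(u,v):\,A_{uv}\ne A'_{uv}}x_v.$$

*Proof.* We drop the superscript i. Expanding Y and Z gives

$$\mathcal E_0=\sum_{u,v}\Big[\partial x_v\,(A_{uv}y_u-A'_{uv}y'_u)-\partial y_u\,(A_{uv}x_v-A'_{uv}x'_v)\Big].$$

An unchanged entry contributes zero. A changed entry has A_{uv}=1 and A′_{uv}=0, and contributes y′_u x_v−x′_v y_u ≤ x_v. So $\mathcal E_0$ is at most the sum in the lemma.

Now let j≥2. Rows and columns indexed by vertices with d≥2 are unchanged. Hence

$$\mathcal E_j=\sum_{u,v}A_{uv}\,\partial x_v\,\partial y_u\,\big(\mathbf 1[d(v)\ge j]-\mathbf 1[d(u)\ge j]\big).$$

Every nonzero term has A_{uv}=A′_{uv}=1 and {d(u),d(v)}={j−1,j}. In particular x_v and x′_v are positive.

Apply Cauchy–Schwarz to these terms, with weights (y_u+y′_u)/(x_v+x′_v) and their reciprocals. Summing over u in the first factor and over v in the second gives

$$\mathcal E_j\le
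\Big(\sum_v(\partial x_v)^2\frac{Y_v+Y'_v}{x_v+x'_v}\Big)^{1/2}
\Big(\sum_u(\partial y_u)^2\frac{Z_u+Z'_u}{y_u+y'_u}\Big)^{1/2}. \tag{3}$$

The sums run over the indices occurring in nonzero terms, all of which have distance j−1 or j.

For positive f,f′ and |c|≥1, concavity of tanh on [0,∞) gives

$$\frac{|f^c-f'^c|}{f^c+f'^c}\le|c|\,\frac{|f-f'|}{f+f'}.$$

Apply this to the two power laws in (2). The summands in (3) are then at most βa_v and (γ+1)b_u, respectively. Therefore

$$\mathcal E_{j+1}\le\mathcal E_j\le K(\mathcal E_{j-1}-\mathcal E_{j+1}).$$

So $\mathcal E_{j+1}\le(1+1/K)^{-1}\mathcal E_{j-1}$. Use this for j=2,4,…,2t. ∎

### 3.4 Local views nearly determine the solution

Let t=⌈12Kλ⌉, so that (1+1/K)^{−t} ≤ L^{−6}. Let $\mathcal V_v$ record all bits whose support is within distance 2t of v in G\*[W]. Vertex v learns $\mathcal V_v$ in 2t rounds and computes

$$\hat x_v=\mathbb E[x_v\mid\mathcal V_v].$$

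**Lemma 9.** E Σ_v |x_v−x̂_v| = O(k/L).

*Proof.* For a positive function g of independent bits, write Ent g = E[g ln g]−(Eg) ln Eg. We use the inequality

$$\operatorname{Ent}g\le\mathbb E\sum_{i:\,\omega_i=1}\partial_i g\;\partial_i\ln g, \tag{4}$$

where ∂_i is the difference defined above for bit i. For a single bit of mean q, Jensen's inequality gives

$$\operatorname{Ent}g\le\operatorname{Cov}(g,\ln g)=q(1-q)\,\partial g\,\partial\ln g.$$

Then (4) follows from tensorization: Ent g is at most the sum of the expected one-coordinate entropies [BLM13, Chapter 4].

Take g_v=x_v+e^{−L}. The derivative of ln(Y^β+e^{−L}) with respect to Y is at most βe^{L/β} ≤ 2β. To see this, consider whether Y ≥ e^{−L/β}. Thus

$$\partial g_v\,\partial\ln g_v\le2\beta a_v.$$

The view $\mathcal V_v$ is revealed by a breadth-first exploration. Conditional on it, the unseen bits are independent and have their original laws. Their supports are at distance at least 2t+1 from v.

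Apply (4) conditionally, sum over v, and use Lemma 8:

$$\sum_v\mathbb E\operatorname{Ent}(g_v\mid\mathcal V_v)
\le2\beta\,\mathbb E\sum_{i:\,\omega_i=1}\mathcal E^i_{2t+1}
\le4\beta L^{-6}\,\mathbb E\sum_vx_vs_v.$$

The last step uses that each entry of A depends on at most two bits. By (1) and Lemma 7, the right side is O(kλ²L^{−4}).

Pinsker's inequality states that E|g−Eg| ≤ (2·Eg·Ent g)^{1/2}. Apply it conditionally and then use Cauchy–Schwarz. Since Σ_v Eg_v=O(kλ),

$$\mathbb E\sum_v|x_v-\hat x_v|=O\big(\sqrt{k\lambda\cdot k\lambda^2L^{-4}}\big)=O(k/L).\qquad∎$$

### 3.5 The algorithm

1. All vertices of B join the dominating set.
2. Each v∈W computes x̂_v and joins independently with probability 1−e^{−x̂_v}.
3. After one more round, every undominated vertex joins.

The output is always a dominating set. The number of rounds is 2t+1=O(√L·λ^{5/2}).

Given G\*, a vertex u∈R joins in step 3 with probability

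$$e^{-(A\hat x)_u}\le\varphi(Z_u)+\sum_vA_{uv}|x_v-\hat x_v|.$$

Since E x̂_v=E x_v, the expected cost is at most

$$3k+\mathbb E\Big[\sum_vx_v+\sum_{u\in R}\varphi(Z_u)\Big]+\mathbb E\sum_vs_v|x_v-\hat x_v|.$$

The view determines s_v, so both x_v and x̂_v lie in [0,s_v]. The last term is therefore O(k), by (1) and Lemma 9. By Lemma 7 the total is (ln L+O(1))k. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Any ordering of V defines a zero-round algorithm: a vertex joins the cover if it has a realized edge to a later vertex. We only need to choose the ordering.

### 4.1 Ratio 2 in linear time

Sample an independent copy G′ of G\*. Start with U=V and repeatedly pick the vertex v∈U with the smallest identifier.

- If v has a G′-neighbour u∈U, append v and u to the ordering and remove both from U. Call this step a *success*.
- Otherwise, append and remove only v.

The successes form a matching M of G′.

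At the start of a step, no edge inside U has been examined. So the conditional probability of success equals the probability that v has a G\*-neighbour in U. This is exactly the probability that v joins the real cover.

The picked vertices therefore contribute E|M| in total. Their partners contribute at most E|M|. The expected cost is at most 2E|M|, which is at most twice the expected optimum.

### 4.2 Ratio 1.9

Let τ(U) be the minimum vertex cover size of G\*[U]. Let c(U) be the smallest expected cost of an ordering algorithm on G\*[U]. Put α=1.9 and θ=3/4. We prove by induction on |U| that

$$\Psi(U):=\mathbb E\exp\big(\theta(c(U)-\alpha\tau(U))\big)\le1. \tag{5}$$

Jensen's inequality then gives c(V) ≤ α·Eτ(V). The case U=∅ is trivial.

**Branching.** Choose v∈U with the largest probability ρ of being non-isolated in G\*[U]. Let N be its set of neighbours in G\*[U], and let q_S=Pr[N=S]. The set N is independent of G\*[U−v].

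We may put v first in the ordering. We may also put a nonempty set S⊆U−v first, followed by v. These choices give

$$c(U)\le\rho+c(U-v),\qquad c(U)\le|S|\rho+(\rho-q_S)+c(U-v-S). \tag{6}$$

On the event N=S,

$$\tau(U)=\min\{1+\tau(U-v),\ |S|+\tau(U-v-S)\},$$

and the second term attains the minimum when |S|≤1.

Write z=e^{θ(ρ−α)} and h=e^{θρ}z. Bound a maximum of two exponentials by their sum, and apply (6) and induction. The expectation in (5), conditional on N=S, is at most

$$\begin{cases}
e^{\theta\rho},&S=\varnothing,\\
h\,e^{-\theta q_S},&|S|=1,\\
z+h\,z^{|S|-1}e^{-\theta q_S},&|S|\ge2.
\end{cases} \tag{7}$$

For nonempty S it is also at most h. Indeed, for u∈S we have τ(U) ≥ 1+τ(U−v−u) and c(U) ≤ 2ρ+c(U−v−u). Hence

$$\Psi(U)\le g(\rho):=(1-\rho)e^{\theta\rho}+\rho\,e^{\theta(2\rho-\alpha)}.$$

**The case ρ≤3/4.** We have

$$g''(\rho)=\theta e^{\theta\rho}\big[\theta(1-\rho)-2+4z(1+\theta\rho)\big].$$

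The bracket is increasing on [0,1], because z>0.24. It is negative at 0 and positive at 3/4. So g is first concave and then convex, and it is convex on [3/4,1]. Direct evaluation gives

$$g(0)=1,\quad g'(0)<0,\quad g(0.75)<0.995,\quad g(0.9)<1.032,\quad g(1)<1.078.$$

It follows that g≤1 on [0,3/4].

**The case ρ≥3/4.** Here z<0.51. Also e^{−θρ}+z ≤ 1, since the left side is convex and is below 0.992 at both endpoints. Equivalently, z+hz ≤ h.

Put μ=0.49hz. For q∈[0,1] we have e^{−θq} ≤ 1−q/2. So the bound (7) is at most

- h−2μq_S if |S|=1;
- h−μq_S if |S|=2;
- h−μ if |S|≥3.

Let P_j=Pr[|N|=j], T=Pr[|N|≥3], and Q_j=Σ_{|S|=j} q_S². We obtain

$$\Psi(U)\le g(\rho)-\mu\,(T+2Q_1+Q_2). \tag{8}$$

The polynomial P(x)=Σ_j P_j x^j equals ∏_u(1−p_{uv}+p_{uv}x). Hence P(x)P(−x)=Σ_j(−1)^j Q_j x^{2j}. Comparing coefficients,

$$Q_1=P_1^2-2P_0P_2,\qquad Q_2=P_2^2-2P_1P_3+2P_0P_4\ge P_2^2-2P_1T.$$

Write s=P_0=1−ρ and w=P_1+P_2, so that T=1−s−w. For ℓ∈{1,2}, substitution gives

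$$T+\ell Q_1+Q_2\ge1-s+\big[w^2-(1+2\ell s)w\big]+\big[(\ell+1)P_1^2-2(1-(\ell+1)s)P_1\big].$$

Minimizing each bracket over the reals yields

$$T+2Q_1+Q_2\ge\max\Big\{\tfrac14-3s^2,\ \tfrac5{12}-s-7s^2\Big\}.$$

On [0.75,0.9] we have μ≥0.15, so (8) is at most g(ρ)−0.15(1/4−3s²). This function is convex in ρ. Its endpoint values are below 0.995 and 1.032−0.033.

On [0.9,1] we have μ≥0.2, so (8) is at most g(ρ)−0.2(5/12−s−7s²). This function is also convex. Its endpoint values are below 1.032−0.049 and 1.078−0.083.

All four values are below 1. This proves (5) and Theorem 2. ∎

## 5. Lower bounds

The dominating set instances have three kinds of vertices: *hubs*, *selectors* and *elements*. The only random edges join an element to its hub. An element is *active* if this edge is absent.

### 5.1 The lower bound in Theorem 3

This instance follows the lower bounds for universal set cover [G+13]. Take one hub and D³ elements, each active with probability D^{−2}. For every set of D elements, add a selector adjacent to those elements and to the hub. Then ln Δ=Θ(D ln D).

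If X elements are active, the hub and ⌈X/D⌉ selectors dominate the graph. So the expected optimum is at most 3.

In a deterministic zero-round algorithm, the set of chosen selectors is fixed. If it has fewer than D members, it misses at least D³−D² elements, and each of these must join when active. In either case the expected cost is at least D−1. The ratio is Ω(D)=Ω(log Δ/log log Δ). ∎

### 5.2 Proof of Theorem 4(a)

The construction is inspired by lower bounds for parallel balls-into-bins [ACMR98]. Fix d≥3 and set

$$q=\frac1{2d},\qquad M=2d^{r+1},\qquad D=4q^{-M}.$$

Take a d-regular graph Γ of girth at least log₂(Dd). Call its vertices *sites*, and let g be their number. Assign each edge of Γ to one endpoint, its *owner*. The instance has the following vertices.

- Each site a has a hub.
- For each edge e of Γ and each *layer* i∈[D], there is an element (e,i). It belongs to the owner of e, uses that site's hub, and is active with probability q.
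- For each site a and each map f from [D] to the edges at a, there is a selector belonging to a. It is adjacent to the hub of a and to all elements (f(i),i).

We have d^D ≤ Δ ≤ 2d^D. So ln ln Δ=O(M ln d)=O(d^{r+2}).

**The optimum is small.** Take all hubs. Also take every element that lies on a cycle of active edges within its layer. A given element lies on such a cycle with probability at most Σ_{ℓ≥girth}(dq)^ℓ ≤ 2/(Dd). So these elements number at most g in expectation.

In each layer the remaining active edges form a forest. Assign them to endpoints so that each site receives at most one edge per layer. One selector per site now dominates all of them. The expected optimum is at most 3g.

**Local algorithms are expensive.** Fix a deterministic r-round algorithm. Let c_a be the number of chosen selectors and elements belonging to site a, capped at d.

Consider the *planted* distribution, in which a uniformly random layer is made entirely active. All its outcomes are possible realizations, so the algorithm is feasible on them.

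Each element (e,i) of the planted layer is dominated by itself or by a selector at an endpoint of e. Each chosen selector or element dominates only one element of that layer, and a site is incident to only d edges. Thus every planted outcome satisfies

$$\sum_a c_a\ge gd/2.$$

Adjacent vertices belong to equal or adjacent sites, and every random edge lies within one site. So c_a depends only on the activity of elements belonging to sites within distance r of a. There are M′≤M such elements in each layer.

On these variables, the likelihood ratio of the planted distribution to the true one is X/(Dq^{M′}). Here X counts the layers in which all M′ elements are active. Under the true distribution X is binomial, so the likelihood ratio has variance at most 1/(Dq^{M′}) ≤ 1/4. The total variation distance is therefore at most 1/4.

Hence the two expectations of c_a differ by at most d/4. The true expected cost is at least gd/4, and the ratio is at least

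$$d/12=\Omega\big((\log\log\Delta)^{1/(r+2)}\big).$$

For the second claim, fix d larger than twelve times the desired ratio. The instance that defeats r rounds then has log log log Δ=O(r). ∎

### 5.3 Proof of Theorem 4(b)

We use two known results, valid for every sufficiently large constant d.

- The independence number of G(n,d/n) is at least 1.75·n ln d/d with probability 1−o(1) [Fri90].
- On the Poisson Galton–Watson tree of mean d, an independent set defined by a finite-radius rule from i.i.d. labels has density at most 1.25·ln d/d [RV17].

Fix such a d. Take G=K_n and p_e=d/n, and consider a deterministic r-round algorithm with r independent of n.

Label the tree independently and uniformly from [n]. Put a vertex in I if the labels in its (r+2)-ball are distinct and the algorithm, given that labelled view, leaves it out of the cover.

The set I is independent. If two adjacent vertices were in I, the labelled ball around one of them would give a possible realization with an uncovered edge.

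The labelled (r+2)-ball at the root is within total variation o(1) of the ball around a uniform vertex of G\*. So the expected cover size is at least (1−1.25·ln d/d−o(1))n. The expected optimum is at most (1−1.75·ln d/d+o(1))n. Their quotient is bounded away from 1. ∎

## 6. Proof of Theorem 5

We use three known facts.

1. **Covariance lemma** [Beh26, Lemma 3.1]. Let a randomized algorithm output a matching M in a graph with independent edges, whose probabilities may differ. There is another algorithm that matches each vertex with the same probability and whose matching indicators satisfy Σ_{u,v}|Cov(X_u,X_v)|=O(E|M|).
2. A simple graph with a fractional matching y has a matching of size at least Σ_e y_e(1−y_e) [Beh26].
3. In graphs of maximum degree D, expected ratio 1−δ is achievable in poly(1/δ)·O(log D) rounds [BCGS17].

Let M be a maximum matching of G\*, and put ν=E|M| and q_e=Pr[e∈M]. Let δ be a small constant multiple of ε, and let η=δ⁶.

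Call e *crucial* if q_e ≥ ηp_e. Keep every crucial edge, and keep each other edge independently with probability q_e/(ηp_e). Let Q consist of the kept realized edges. Then E|Q| ≤ ν/η.

**Q contains a large matching.** The crucial part of M can be generated from the crucial edges by simulating the others. Apply the covariance lemma to it. We get a matching M′ of the same expected size, independent of the noncrucial edges of Q.

Let U_v indicate that v is unmatched in M′, and let a_v=EU_v. The sum of q_e over noncrucial edges at v is at most a_v. Ignore noncrucial edges at vertices with a_v<δ. There are at most 4ν such vertices, so this loses at most 4δν from Σ_e q_e.

For each remaining noncrucial edge uv, set

$$w_{uv}=\frac{\eta\,\mathbf 1[uv\in Q]\,U_uU_v}{a_ua_v}\le\delta.$$

Since q_{uv}≤η, we have Ew_{uv} ≥ q_{uv}−ηδ^{−2}|Cov(U_u,U_v)|. Therefore E[|M′|+Σ_e w_e] ≥ (1−O(δ))ν.

The total weight at v is at most

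$$W_v=\sum_u\frac{\eta\,\mathbf 1[uv\in Q]\,U_u}{a_ua_v},$$

where the sum is over the remaining noncrucial edges. We have EW_v≤1. Conditioning on (U_u) gives

$$\operatorname{Var}W_v\le\delta^{-4}\Big(\eta\sum_uq_{uv}+\sum_{u,u'}q_{uv}q_{u'v}|\operatorname{Cov}(U_u,U_{u'})|\Big).$$

Since Σ_v q_{uv}q_{u′v} ≤ η, these variances sum to O(δ²ν). Thus

$$\sum_v\mathbb E(W_v-1-\delta)_+\le\sum_v\frac{\operatorname{Var}W_v}{4\delta}=O(\delta\nu).$$

Remove this excess weight and divide all weights by 1+δ. The result is a fractional matching on the vertices left free by M′, with weights at most δ. By fact 2, the expected maximum matching size of Q is at least (1−O(δ))ν.

**The algorithm.** Delete the vertices of degree above δ^{−7} in Q. Their expected number is at most 2δ⁷E|Q| ≤ 2δν. Apply fact 3 to the remaining graph. ∎
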